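\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Cd}{C_{\mathrm{def}}}
\newcommand{\Hd}{H_{\mathrm{def}}}
\newcommand{\gb}[1]{\llbracket #1\rrbracket}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}

\begin{document}

\title[Deformations of Lie brackets: a short proof]{Deformations of Lie brackets:
a short proof of the Crainic--Moerdijk theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof that the deformation complex of a Lie
algebroid is a differential graded Lie algebra, and that a family of Lie
algebroids over a compact manifold is trivial exactly when its deformation
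classes vanish smoothly.
\end{abstract}
\maketitle

\section{Introduction}

The purpose of this note is to simplify the proof of the theorem of Crainic and
Moerdijk \cite{CM} that deformations of a Lie algebroid are controlled by its
multiderivations.

Recall that a Lie algebroid structure on a vector bundle $A\to M$ consists of a
Lie bracket $m=[~,~]$ on $\Gamma(A)$ and a bundle map $\rho:A\to TM$, related by
\[ [\al,f\be]=f[\al,\be]+\rho(\al)(f)\be,\qquad f\in C^\infty(M),\ \al,\be\in\Gamma(A). \]
For Lie algebras, the deformation theory of the bracket is due to Nijenhuis and
Richardson \cite{NR}. Its extension to Lie algebroids has two parts, which are
Theorems 1 and 2 both in \cite{CM} and here. The first says that the
multiderivations of $A$ form a differential graded Lie algebra $\Cd^*(A)$; the
underlying graded Lie algebra also appears in \cite{GGU}. The second says that a
family of brackets $m_t$ over a compact manifold is trivial if and only if the
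cocycles $\frac{d}{dt}m_t$ have primitives depending smoothly on $t$.

The difficulty in the first part is to show that the bracket of two
multiderivations is a multiderivation. The proofs known to us either compute its
symbol by expanding sums over shuffles, or identify multiderivations with the
elements of another graded Lie algebra and then compare the two brackets. We do
neither. Inserting a section lowers the degree and obeys a Leibniz rule, so an
induction reduces the question to commutators of ordinary derivations.

For the second part we regard the family as one Lie algebra, that of
time-dependent sections, on which $\partial=\frac{d}{dt}$ acts. The family is
trivial when a conjugate $h^{-1}\partial h$ is a derivation of this Lie algebra,
and its cocycles are smoothly exact when an operator $\partial+D$ is one. By the
chain rule, these two kinds of operators are the same. This gives both
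implications together, and also the form of the theorem for non-compact $M$. The
only outside input in the whole proof is the basic theory of ordinary
differential equations.

Both arguments adapt existing ideas. The induction is the one behind the
prolongation of linear Lie algebras \cite{SS}. Its closest relatives are in the
work of Keller and Waldmann on Courant algebroids \cite[\S3]{KW} and of Azimi on
multiderivations of graded commutative algebras \cite[\S2.2.1]{Az}; see also
\cite{LMS}. The second argument is, like the original one, a form of Moser's
method \cite{Mo}. Crainic, Mestre and Struchiner \cite[\S5]{CMS} write the
deformation cocycle of a family of groupoids as the coboundary of a transverse
vector field, and our formula (\ref{key}) is the infinitesimal analogue. Related
triviality criteria, in terms of complete connections, are in \cite{Br, Fr}.
Section \ref{sec:compare} lists the steps of the earlier proofs that are no
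longer needed.

\section{The bracket of multiderivations}

In this section we show that the deformation complex is a differential graded Lie
algebra. Vector bundles are assumed to have positive rank, since otherwise there
is nothing to prove.

\subsection{Insertion}
Let $V$ be a real vector space, and let $L^p$ be the space of antisymmetric
$(p+1)$-linear maps $V\times\dots\times V\to V$. Thus $L^{-1}=V$, and $L^p=0$ for
$p<-1$. For $D\in L^p$ and $D'\in L^q$, the {\it Gerstenhaber bracket}, with the
signs of \cite{CM}, is
\[ \gb{D,D'}=(-1)^{pq}D\circ D'-D'\circ D, \]
where
\[ (D\circ D')(s_0,\dots,s_{p+q})=\sum_\tau \sgn(\tau)\,
D\big(D'(s_{\tau(0)},\dots,s_{\tau(q)}),s_{\tau(q+1)},\dots,s_{\tau(p+q)}\big). \]
The sum runs over the $(q+1,p)$-shuffles, and is zero if $p=-1$. The bracket is
graded antisymmetric, and on $L^0$ it is the commutator. For $s\in V$ we write
$i_sD=D(s,\dots)\in L^{p-1}$, so that
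\[ \gb{s,D}=-i_sD. \]
The next lemma is classical \cite{NR} and is quoted in \cite{CM}. For
completeness we include its proof by induction (compare \cite{KW}).

\begin{lemma}\label{NR}
The bracket makes $L^*$ a graded Lie algebra, and
\begin{equation}\label{insert}
i_s\gb{D,D'}=\gb{i_sD,D'}+(-1)^p\gb{D,i_sD'}.
\end{equation}
\end{lemma}

\begin{proof}
Sorting the shuffles by whether the first entry goes into $D'$ gives
$i_s(D\circ D')=D\circ i_sD'+(-1)^q\,i_sD\circ D'$, hence (\ref{insert}). Let
\[ J(D,D',D'')=\gb{D,\gb{D',D''}}-\gb{\gb{D,D'},D''}-(-1)^{pq}\gb{D',\gb{D,D''}}. \]
This is graded antisymmetric, so by (\ref{insert}) it vanishes when one argument
has degree $-1$. Otherwise it has degree $\geq 0$ and is determined by its
insertions. By (\ref{insert}) these are
\[ J(i_sD,D',D'')+(-1)^pJ(D,i_sD',D'')+(-1)^{p+q}J(D,D',i_sD''), \]
and they vanish by induction on the total degree.
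\end{proof}

\subsection{Multiderivations}
Now let $V=\Gamma(E)$ for a vector bundle $E\to M$. A {\it derivation of $E$} is
an operator $D\in L^0$ with $D(fs)=fD(s)+\sigma_D(f)s$ for a vector field
$\sigma_D$, its {\it symbol}, which is then unique. The commutator of two
derivations is a derivation with symbol $[\sigma_D,\sigma_{D'}]$, because the
mixed terms in $DD'(fs)-D'D(fs)$ cancel.

An element $D\in L^p$, $p\geq 0$, is a {\it multiderivation} if each operator
$D(s_1,\dots,s_p,-)$ is a derivation of $E$, and its symbol
$\sigma_D(s_1,\dots,s_p)$ is $C^\infty(M)$-linear in every $s_i$. These elements
form the space $\Der^p(E)$, and we put $\Der^{-1}(E)=\Gamma(E)$. It is clear from
the definition that $i_s$ preserves $\Der^*(E)$.

\begin{proposition}\label{closed}
$\Der^*(E)$ is a graded Lie subalgebra of $L^*$.
\end{proposition}

\begin{proof}
Let $B=\gb{D,D'}$ with $D\in\Der^p(E)$, $D'\in\Der^q(E)$ and $p\leq q$. We use
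induction on $p+q$. If $p=-1$ then $-B$ is an insertion into $D'$, and if $p=q=0$
then $B$ is a commutator of derivations. So let $p\geq 0$ and $q\geq 1$.

By (\ref{insert}) and induction, every $i_sB$ is a multiderivation. Hence $B$ is
a derivation in its last entry, and $\sigma_B(s_1,\dots,s_{p+q})$ is
$C^\infty(M)$-linear in $s_2,\dots,s_{p+q}$. If $p+q\geq 2$, antisymmetry gives
linearity in $s_1$ too. If $(p,q)=(0,1)$, taking symbols in (\ref{insert}) gives
\[ \sigma_B(s)=[\sigma_D,\sigma_{D'}(s)]-\sigma_{D'}(Ds). \]
When $s$ is replaced by $fs$, the two extra terms $\sigma_D(f)\sigma_{D'}(s)$
cancel.
\end{proof}

\begin{remark}
In \cite{CM}, linearity of the symbol is required in rank one and shown to be
automatic in higher rank. We do not rely on this. If linearity is dropped from
the definition, the same induction applies, and it ends as soon as $B$ is seen to
be a derivation in its last entry.
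\end{remark}

\subsection{The deformation complex}
Let $m=[~,~]\in L^1$ and $D\in L^{n-1}$. The two terms in the definition of
$\gb{m,D}$ are the two sums in the Chevalley--Eilenberg formula
\begin{multline}\label{CE}
\delta D(\al_0,\dots,\al_n)=\sum_i(-1)^i[\al_i,D(\al_0,\dots,\widehat{\al_i},\dots,\al_n)]\\
+\sum_{i<j}(-1)^{i+j}D([\al_i,\al_j],\al_0,\dots,\widehat{\al_i},\dots,\widehat{\al_j},\dots,\al_n).
\end{multline}
Also, $\gb{m,m}=-2\,m\circ m$ vanishes exactly when $m$ satisfies the Jacobi
identity. In that case Lemma \ref{NR} shows that $\delta=\gb{m,-}$ is a graded
derivation of $L^*$ with $\delta^2=\frac12\gb{\gb{m,m},-}=0$. The cocycles in
$L^0$ are the derivations of the Lie algebra $(V,m)$.

A Lie algebroid structure on $A$ is a Lie bracket $m$ lying in $\Der^1(A)$, the
anchor being its symbol. Proposition \ref{closed} therefore gives:

\begin{theorem}\label{dgla}
Let $A$ be a Lie algebroid with bracket $m$. The spaces $\Cd^n(A)=\Der^{n-1}(A)$
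form a complex under the differential {\rm(\ref{CE})}, which equals $\gb{m,-}$.
With the Gerstenhaber bracket and degrees shifted by one, $\Cd^*(A)$ is a
differential graded Lie algebra, and so its cohomology $\Hd^*(A)$ is a graded Lie
algebra.
\end{theorem}

Expanding $\gb{m+c,m+c}$ shows that the Lie algebroid structures on the bundle
$A$ are the brackets $m+c$ with $c\in\Cd^2(A)$ and $\delta c+\frac12\gb{c,c}=0$.

\section{Families and rigidity}

In this section we prove the triviality criterion. We first study the operator
$\frac{d}{dt}$ on a vector bundle, and bring in the brackets afterwards.

\subsection{Paths of sections}
Fix a vector bundle $A\to M$ and an interval $I$. Let $P$ be the space of smooth
paths of sections $a=(a_t)_{t\in I}$, that is, of sections of
$A\times I\to M\times I$, and let $\partial=\frac{d}{dt}:P\to P$. A family of
multiderivations, or of automorphisms of $A$, is {\it smooth} if its local
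expressions are smooth in $(x,t)$. Automorphisms may cover any diffeomorphism of
$M$. Smooth families act on $P$, separately at each time $t$.

Call a smooth family of derivations $D=(D_t)$ {\it complete} if all maximal
integral curves of the time-dependent vector field $\sigma_{D_t}$ are defined on
the whole of $I$. When $M$ is compact, every smooth family is complete.

\begin{lemma}\label{conj}
The operators $h^{-1}\partial h$, with $h$ a smooth family of automorphisms of
$A$, are exactly the operators $\partial+D$, with $D$ a complete smooth family of
derivations of $A$.
\end{lemma}

\begin{proof}
View sections of $A$ as fiberwise linear functions on the dual bundle $A^\vee$
(as in \cite{MX}). By transposition, automorphisms $h_t$ of $A$ correspond to
automorphisms $\phi_t$ of $A^\vee$, with $h_t\al=\al\circ\phi_t$. Coordinates
$x^i$ on $M$ and a local frame $e_j$ of $A$ form coordinates on $A^\vee$, and a
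derivation $D_t$ acts as the vector field
\[ Z_t=\sum_i\sigma_{D_t}(x^i)\frac{\partial}{\partial x^i}
      +\sum_j D_t(e_j)\frac{\partial}{\partial e_j}. \]
This field is independent of the coordinates, since it acts as $\sigma_{D_t}$ on
functions from $M$ and as $D_t$ on linear functions. Derivations thus correspond
to linear vector fields: those which project to $M$ and have fiberwise linear
$e_j$-components. If
\begin{equation}\label{ode}
\tfrac{d}{dt}\phi_t=Z_t\circ\phi_t,
\end{equation}
then the chain rule gives
$\frac{d}{dt}(a_t\circ\phi_t)=(\frac{d}{dt}a_t+Z_ta_t)\circ\phi_t$, which says
that $\partial h=h(\partial+D)$.

Given $\phi$, equation (\ref{ode}) defines a smooth family of linear vector
fields $Z$. The integral curves of its projection are the projections of the
curves $t\mapsto\phi_t(\xi)$, so $D$ is complete. Given a complete $D$, solve
(\ref{ode}) with $\phi_{t_0}=\Id$ for some $t_0\in I$. Above each integral curve
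in $M$ the equation is linear. Hence the flow $\phi_t$ exists for all $t\in I$
and consists of vector bundle automorphisms.
\end{proof}

\subsection{$\Hd^2$ and families}
We use the terminology of \cite{CM}.

\begin{definition}
A family of Lie algebroids $A_t=(A,m_t)$, $t\in I$, is a smooth family of Lie
brackets $m_t\in\Der^1(A)$. An equivalence of families is a smooth family of Lie
algebroid isomorphisms $h_t:A_t\to A'_t$. A family is trivial if it is equivalent
to a constant one.
\end{definition}

The anchors $\rho_t$ need no separate attention, since the brackets determine
them. Put $c_t=\frac{d}{dt}m_t$. Differentiating the Leibniz rule shows that
$c_t\in\Der^1(A)$, with symbol $\frac{d}{dt}\rho_t$.

A family makes $P$ a Lie algebra, with $[a,b]$ the path $t\mapsto m_t(a_t,b_t)$.
Let $\delta$ be the differential (\ref{CE}) of this Lie algebra. A smooth family
of multiderivations is a cochain of $P$, from which the family is recovered by
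evaluating on constant paths. On such cochains $\delta$ acts at each time as the
differential $\delta_t$ of $A_t$. The operator $\partial$ is a cochain of $P$ as
well. The product rule
$\partial[a,b]=[\partial a,b]+[a,\partial b]+c(a,b)$ reads
\begin{equation}\label{key}
c=-\delta(\partial).
\end{equation}

\begin{proposition}\label{class}
Each $c_t$ is a cocycle in $\Cd^2(A_t)$, and equivalences of families preserve
the classes $[c_t]\in\Hd^2(A_t)$.
\end{proposition}

\begin{proof}
By (\ref{key}), $\delta c=0$. An equivalence is a Lie algebra isomorphism
$h:P\to P'$, so it pulls $c'=-\delta'(\partial)$ back to
$-\delta(h^{-1}\partial h)$. By Lemma \ref{conj} this equals
$-\delta(\partial+D)=c-\delta D$ for a smooth family of derivations $D$.
\end{proof}

\begin{theorem}\label{rigidity}
For a family of Lie algebroids $(A_t)_{t\in I}$ over a compact manifold $M$, the
following are equivalent:
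\begin{enumerate}
\item[(i)] the family is trivial;
\item[(ii)] $c_t=\delta_tD_t$ for some smooth family $D_t\in\Cd^1(A_t)$.
\end{enumerate}
The same holds for arbitrary $M$ if $D$ is required to be complete in {\rm(ii)}.
\end{theorem}

\begin{proof}
By (\ref{key}), the equation $c=\delta D$ says that $\partial+D$ is a derivation
of the Lie algebra $P$. In particular, a family is constant exactly when
$\partial$ is a derivation of its Lie algebra of paths.

Any smooth family $h$ of bundle automorphisms transports $(A_t)$ to a family
$(A'_t)$, and $h:P\to P'$ is then an isomorphism of Lie algebras. So $(A'_t)$ is
constant exactly when $h^{-1}\partial h$ is a derivation of $P$.

Thus (i) says that some $h^{-1}\partial h$ is a derivation of $P$, and (ii) says
that some $\partial+D$, with $D$ complete, is one. By Lemma \ref{conj} these are
the same statement.
\end{proof}

If $0\in I$, replacing a trivialization $h_t$ by $h_0^{-1}h_t$ gives isomorphisms
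$A_t\to A_0$ starting at the identity. So the theorem also characterizes the
trivial deformations of $A_0$.

\section{Relations to known proofs and two examples}\label{sec:compare}

In this section we compare the argument with the earlier ones, and show that the
hypotheses of Theorem \ref{rigidity} are needed. Nothing here is used above.

\subsection{The bracket}
In \cite{CM}, Proposition \ref{closed} rests on a calculation of the symbol of
$\gb{D,D'}$ in all degrees, of which only the outcome, a combination of three
shuffle sums, is printed. We need this symbol only in total degrees $0$ and $1$.

Two other routes are known: one identifies $\Der^*(E)$ with the graded
derivations of $\Gamma(\wedge E^\vee)$, or with the linear multivector fields on
$E^\vee$ (see \cite[\S\S2.5, 4.9]{CM} and \cite[\S1.1]{LV}). These models are
useful for other purposes. To deduce Theorem \ref{dgla} from either, however, one
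must construct the correspondence in all degrees, prove that it is bijective, and
check that it matches the brackets. The induction needs none of these steps.

\subsection{Rigidity}
The proof in \cite{CM} differentiates an identity between brackets four times:
for the cocycle condition, for the invariance of the class, and for each
implication. Here all four follow from the single product rule (\ref{key}).

For (ii)$\Rightarrow$(i), both \cite{CM} and \cite[\S1.1]{LV} solve
$\frac{d}{dt}h_t=h_tD_t$ and then compare the derivatives of the two terms of
\[ F_t(\al,\be)=h_t\,m_t(\al,\be)-m_0(h_t\al,h_t\be). \]
What (ii) gives directly is
$\frac{d}{dt}F_t(\al,\be)=F_t(D_t\al,\be)+F_t(\al,D_t\be)$. To conclude that
$F_t=0$, one must still prove uniqueness for this equation, for example by
differentiating $F_t(h_t^{-1}\al,h_t^{-1}\be)$. This step does not arise in our
proof. Nor do we use the fact that derivations of a Lie algebroid integrate to
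automorphisms, on which the approach by parallel transport \cite{Br, Fr} depends.

\subsection{Two examples}
Smoothness of the primitives is needed. Let $M$ be a point, $m$ a non-abelian Lie
bracket, and $m_t=t^2m$ for $t\in\mathbb{R}$. Then $c_0=0$, and
$c_t=\delta_t(\frac2t\Id)$ for $t\neq0$. All the classes vanish, but only $A_0$
is abelian.

Completeness is needed too. Let $M=(0,\infty)$, and let $A$ have frame $e_1,e_2$,
zero anchor, and $m_t(e_1,e_2)=(x-t)e_2$ for $t\in\mathbb{R}$. Let $D$
differentiate coefficients with respect to $x$. Since
$\frac{\partial}{\partial t}+\frac{\partial}{\partial x}$ kills $x-t$, the
operator $\partial+D$ is a derivation of $P$, so $c_t=\delta_tD$. But $A_t$ has
an abelian fiber exactly when $t>0$, so the family is not trivial.

\begin{thebibliography}{99}

\bibitem{Az} M. J. Azimi, {\it Higher structures: gerbes and Nijenhuis forms},
thesis, arXiv:1310.4755.

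\bibitem{Br} O. Brahic, {\it Extensions of Lie brackets}, J. Geom. Phys. {\bf 60}
(2010); arXiv:0810.1462.

\bibitem{CMS} M. Crainic, J. N. Mestre and I. Struchiner, {\it Deformations of
Lie groupoids}, Int. Math. Res. Not. (2020); arXiv:1510.02530.

\bibitem{CM} M. Crainic and I. Moerdijk, {\it Deformations of Lie brackets:
cohomological aspects}, J. Eur. Math. Soc. {\bf 10} (2008). We refer to the arXiv
version, math/0403434.

\bibitem{Fr} P. Frejlich, {\it Submersions by Lie algebroids}, arXiv:1807.08382.

\bibitem{GGU} K. Grabowska, J. Grabowski and P. Urba\'nski, {\it Lie brackets on
affine bundles}, Ann. Global Anal. Geom. {\bf 24} (2003); arXiv:math/0203112.

\bibitem{KW} F. Keller and S. Waldmann, {\it Deformation theory of Courant
algebroids via the Rothstein algebra}, arXiv:0807.0584.

\bibitem{LV} P. P. La Pastina and L. Vitagliano, {\it Deformations of linear Lie
brackets}, Pacific J. Math. {\bf 303} (2019). We refer to the arXiv version,
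1805.02108.

\bibitem{LMS} P. Lecomte, P. W. Michor and H. Schicketanz, {\it The multigraded
Nijenhuis--Richardson algebra, its universal property and application},
arXiv:math/9201257.

\bibitem{MX} K. Mackenzie and P. Xu, {\it Classical lifting processes and
multiplicative vector fields}, Quart. J. Math. Oxford {\bf 49} (1998).

\bibitem{Mo} J. Moser, {\it On the volume elements on a manifold}, Trans. Amer.
Math. Soc. {\bf 120} (1965).

\bibitem{NR} A. Nijenhuis and R. W. Richardson, {\it Deformations of Lie algebra
structures}, J. Math. Mech. {\bf 17} (1967).

\bibitem{SS} I. M. Singer and S. Sternberg, {\it The infinite groups of Lie and
Cartan I}, J. Analyse Math. {\bf 15} (1965).

\end{thebibliography}

\end{document}
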